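# Eigenvalue shifts caused by a small Dirichlet set: the optimal remainder for every branch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felli, Noris and Ognibene proved that a Dirichlet condition on a concentrating family of compact sets shifts a simple Neumann eigenvalue by $\mathrm{Cap}(K_\varepsilon,\phi)(1+o(1))$. We replace $o(1)$ by an explicit function of the capacity. The estimate is uniform over all compact sets of small capacity and holds for each branch of a multiple eigenvalue. It is optimal for every domain, eigenvalue and branch. In dimension $N\ge3$ we then compute the shifts for sets of arbitrary shape shrinking to a point, which may be a $C^{1,\mathrm{Dini}}$ or conical boundary point.

## 1. Introduction

### 1.1 Setting

As in [FNO], $\Omega\subset\mathbb R^N$, $N\ge2$, is a bounded connected Lipschitz open set, $c\in L^\infty(\Omega)$ satisfies $c\ge c_0>0$, and
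$$q(u,v)=\int_\Omega(\nabla u\cdot\nabla v+cuv),\qquad q(u)=q(u,u).$$
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\Omega)$.

For compact $K\subset\overline\Omega$, let $H_K$ be the closure in $H^1(\Omega)$ of the functions vanishing near $K$. Let $\lambda_k(K)$ be the eigenvalues of $q$ on $H_K$. Put $\lambda_k=\lambda_k(\emptyset)$, with orthonormal eigenfunctions $\phi_k$. Let $P$ be the $q$-orthogonal projection onto $W=H_K^\perp$, and set
$$\mathrm{Cap}(K,u)=\min_{v-u\in H_K}q(v)=q(Pu),\qquad \kappa=\kappa(K)=\mathrm{Cap}(K,1).$$
The number $\kappa$ is comparable to the relative Sobolev capacity of [FNO].

Fix an eigenvalue $\lambda=\lambda_{n+1}=\dots=\lambda_{n+m}$ of multiplicity $m$, with eigenspace $E$. For a quadratic form $Q(u)$ on $E$, or on a subspace, let $e_1[Q]\ge e_2[Q]\ge\cdots$ be its eigenvalues relative to the $L^2$ norm. For $1\le j\le m$ put
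$$\delta_j(K)=\lambda_{n+m+1-j}(K)-\lambda,\qquad \mu_j(K)=e_j[\mathrm{Cap}(K,u)].$$
Thus $\delta_1\ge\dots\ge\delta_m\ge0$. These shifts typically have different orders of magnitude.

### 1.2 Previous results

- **Simple eigenvalues.** If $m=1$ and $K_\varepsilon$ concentrates at a set of zero capacity, then $\delta_1=\mu_1(1+o(1))$ [FNO, Theorem 2.5]. The Dirichlet analogue comes from [Co, AFHL]. For $N\ge3$ and sets scaling to an interior or $C^{1,1}$ boundary point, [FNO, Theorems 2.12 and 2.14] give $\delta_1=\varepsilon^{N-2+2\gamma}(a+o(1))$. Here $\gamma$ is the vanishing order of the eigenfunction, and $a$ may be zero.
- **Multiple eigenvalues.** Abatangelo, Léna and Musolino [ALM1, ALM2] treat the Dirichlet Laplacian. Their general formula is $\delta_j=\mu_j+o(\mu_1)$. Their 2026 corrigendum [ALM3] finds the correct leading coefficient of every branch for a regular scaled hole in the plane.
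- **Abstract theory.** General expansions in terms of the potentials $Pu$ are given in [BS] for simple eigenvalues and in [BORS] for multiple ones. Branch-by-branch asymptotics are also classical for Galerkin approximations [BO]. I therefore do not claim the qualitative relation $\delta_j\sim\mu_j$ as new.
- **Rates for special shapes.** For the first eigenvalue and balls centred on a smooth boundary, [CLNSV] obtain the relative error $O(\varepsilon|\log\varepsilon|)$ if $N=3$ and $O(\varepsilon)$ if $N\ge4$. For discs and ellipses on a smooth boundary in dimension 3, a logarithmic mean curvature term is known, together with the next term [SSH, NTTT].

To my knowledge, the optimal remainder for general sets was not known, even for $m=1$.

### 1.3 Main theorem

Define
$$\omega(t)=\begin{cases}t,&N=2,3,\\ t\log(1/t),&N=4,\\ t^{2/(N-2)},&N\ge5.\end{cases}$$

**Theorem 1.** *(a) There are $C,\kappa_0>0$, depending only on $\Omega,c,\lambda$, such that every compact $K\subset\overline\Omega$ with $\kappa(K)\le\kappa_0$ satisfies*
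$$|\delta_j(K)-\mu_j(K)|\le C\,\omega(\kappa(K))\,\mu_j(K),\qquad j=1,\dots,m.$$

*(b) For every $\Omega,c,\lambda$ there are $a>0$ and compact sets $K$ with $\kappa(K)\to0$ such that*
$$|\delta_j(K)-\mu_j(K)|\ge a\,\omega(\kappa(K))\,\mu_j(K)>0,\qquad j=1,\dots,m.$$

No simplicity, concentration or regularity of $K$ is assumed. The error in branch $j$ is relative to $\mu_j$, however small $\mu_j/\mu_1$ is.

### 1.4 Sets shrinking to a point

Let $N\ge3$. Let $\Sigma$ be $\mathbb R^N$, or the open cone over a connected Lipschitz domain of the unit sphere. Put $\Sigma_r=\Sigma\cap B_r$.

A *chart* at $x_0\in\overline\Omega$ is a bi-Lipschitz map $F:B_{2r_0}\to\mathbb R^N$ such that
$$F(0)=x_0,\qquad F(\Sigma_{2r_0})=\Omega\cap F(B_{2r_0}),\qquad |DF(y)-I|\le\theta(|y|)\ \text{ a.e.}$$
Here $\theta$ is bounded and nondecreasing, and $\theta(0+)=0$. Enlarging $\theta$, we assume $\theta(r)\ge r^2$. Interior points, $C^1$ boundary points, and edges and vertices of Lipschitz polyhedra all have charts. Set
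$$u_\varepsilon(y)=u(F(\varepsilon y)),\qquad \eta(\varepsilon)=\varepsilon^{N-2}\int_\varepsilon^{2r_0}\theta(r)\,r^{1-N}\,dr .$$
Then $\eta(\varepsilon)\to0$ and $\omega(\varepsilon^{N-2})\le C\eta(\varepsilon)$.

Let $\mathcal D=\{v:\nabla v,\ v/|y|\in L^2(\Sigma)\}$. By Hardy's inequality along rays, this is a Hilbert space with norm $\|\nabla v\|_{L^2(\Sigma)}$. For compact $L\subset\overline{\Sigma_1}$, let $\mathcal D_L$ be the closure of the functions vanishing near $L$.

Fix a radial $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ near $\overline{B_1}$. For $f\in H^1(\Sigma_2)$, let $V_Lf$ be the projection of $\chi f$ onto $\mathcal D_L^\perp$. Define
$$\mathrm{cap}(L;f,f')=\int_\Sigma\nabla V_Lf\cdot\nabla V_Lf',\qquad \mathrm{cap}(L,f)=\mathrm{cap}(L;f,f).$$
Uniformly in $L$,
$$\mathrm{cap}(L,f)\le C\|f\|_{H^1(\Sigma_2)}^2.\tag{1}$$

**Theorem 2.** *The following hold as $\varepsilon\to0$, for every $j$, uniformly over all compact $L\subset\overline{\Sigma_1}$.*

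*(a) We have*
$$\delta_j(F(\varepsilon L))=e_j\big[\varepsilon^{N-2}\mathrm{cap}(L,u_\varepsilon)\big]\,\big(1+O(\eta(\varepsilon))\big).$$
*For a union of such sets in finitely many disjoint charts, each with its own $\varepsilon$ and $L$, the same holds with the sum of the forms and the largest $\eta$.*

*(b) Let $N=3$, $\Sigma=\mathbb R^3_+$ and $F(y)=x_0+(y',y_3+g(y'))$, where $g\in C^{2,\alpha}$, $0<\alpha<1$, $g(0)=0$ and $\nabla g(0)=0$. Let $\mathsf H=\frac12\Delta g(0)$ be the mean curvature. Then*
$$\delta_j(F(\varepsilon L))=\varepsilon\, e_j\Big[\mathrm{cap}(L,u_\varepsilon)-\frac{\mathsf H}{4\pi}\,\varepsilon\log\frac1\varepsilon\ \mathrm{cap}(L;u_\varepsilon,1)^2\Big]\,(1+O(\varepsilon)).$$

At a $C^{1,1}$ point one can take $\theta(r)=Cr$. Part (a) then extends the error rates of [CLNSV] for $N\ge3$ to all shapes, eigenvalues and branches. Part (b) gives the curvature term for all compact sets, and shows that the logarithm cannot be removed.

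**Theorem 3.** *(a) Suppose $\int_0\theta(r)\,dr/r<\infty$. There are an orthogonal decomposition $E=E_1\oplus\dots\oplus E_p\oplus E_\infty$ and numbers $0\le\gamma_1<\dots<\gamma_p$ such that, in $H^1(\Sigma_2)$:*

- *for $0\ne u\in E_i$, $\varepsilon^{-\gamma_i}u_\varepsilon$ converges to a nonzero harmonic function $u^\#$, homogeneous of degree $\gamma_i$ and satisfying the Neumann condition on $\partial\Sigma$;*
- *for $u\in E_\infty$, $u_\varepsilon=O(\varepsilon^M)$ for every $M$.*

*Extend $\#$ linearly, by zero on $E_\infty$, and put $E_{<i}=\bigoplus_{l<i}E_l$. Let $L_\varepsilon,L\subset\overline{\Sigma_1}$ be compact, with $\mathrm{cap}(L_\varepsilon,u^\#)\to\mathrm{cap}(L,u^\#)$ for all $u\in E$. If $\mathrm{cap}(L,v^\#)>0$ for all $0\ne v\in E_{<i}$, then for $1\le l\le\dim E_i$,*
$$\delta_{\dim E_{<i}+l}(F(\varepsilon L_\varepsilon))=\varepsilon^{N-2+2\gamma_i}\big(e_l[S_i]+o(1)\big),$$
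*where*
$$S_i(u)=\min_{v\in E_{<i}}\mathrm{cap}(L,u^\#+v^\#),\qquad u\in E_i.$$
*The last $\dim E_\infty$ shifts are $O(\varepsilon^M)$ for every $M$.*

*The positivity hypothesis holds for all $i$, and all $e_l[S_i]$ are positive, if $|L|>0$. The same is true if $\Sigma=\mathbb R^N_+$ and $L\subset\partial\mathbb R^N_+$ has positive capacity.*

*(b) Let $\Sigma$ be $\mathbb R^N$ or $\mathbb R^N_+$, let $F$ be smooth near $0$, and let $c$ be smooth near $x_0$. Let $L\subset\overline{\Sigma_1}$ be any compact set. For each $j$, either $\delta_j(F(\varepsilon L))=O(\varepsilon^M)$ for every $M$, or there are an integer $k_j\ge0$ and $a_j>0$ with*
$$\delta_j(F(\varepsilon L))=a_j\,\varepsilon^{N-2+2k_j}\big(1+O(\varepsilon+\eta(\varepsilon))\big).$$
*If $F$ and $c$ are analytic there, then in the first case $\delta_j=0$ for all small $\varepsilon$.*

The convergence hypothesis in (a) holds if $L_\varepsilon=L$. It also holds if $\mathcal D_{L_\varepsilon}\to\mathcal D_L$ in the sense of Mosco, since the projections then converge strongly. The Schur complements $S_i$ are the analogue of the planar coefficients in [ALM3]. Part (b) covers the degenerate case in which the coefficient of [FNO] vanishes.

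At interior and $C^{1,1}$ points, $E_\infty=\{0\}$ by [FNO, Proposition 2.8 and §2.2]. I do not claim this at rougher points.

Below, $C$ and $a$ denote positive constants that may change from line to line.

## 2. Proof of Theorem 1(a)

If $\kappa=0$, then $H_K=H^1(\Omega)$ [FNO, Proposition 3.3] and there is nothing to prove. So let $\kappa>0$ be small. Define the resolvent $G$ by $q(Gf,v)=(f,v)$ for all $v\in H^1(\Omega)$.

**Lemma 4.** *Every $w\in W$ satisfies $\|w\|^2\le C\omega(\kappa)\,q(w)$, with $C=C(\Omega,c)$. Moreover $q(P\phi_k)\le C_k\kappa$.*

*Proof.* The Neumann heat kernel of a bounded Lipschitz domain is at most $Ct^{-N/2}$ for $0<t\le1$ [Da, §2.4]. Adding $c\ge0$ decreases the kernel. Taking $t=1/\Lambda$ gives $\sum_{\lambda_k\le\Lambda}\phi_k(x)^2\le C\Lambda^{N/2}$ for $\Lambda\ge1$. Dyadic summation then gives, for $\Lambda\ge2$,
$$\sum_{\lambda_k\le\Lambda}\frac{\phi_k(x)^2}{\lambda_k^2}\le Cb(\Lambda),\qquad b(\Lambda)=\begin{cases}1,&N\le3,\\ \log\Lambda,&N=4,\\ \Lambda^{(N-4)/2},&N\ge5.\end{cases}\tag{2}$$

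By approximation and truncation, there is a Lipschitz function $\zeta$ with $0\le\zeta\le1$, $\zeta=1$ near $K$, and $q(\zeta)\le2\kappa$. For $v\in H^1(\Omega)$ we have $v-\zeta v\in H_K$, so
$$q(Pv)\le q(\zeta v)=\int_\Omega v^2|\nabla\zeta|^2+q(v,\zeta^2v).\tag{3}$$
Taking $v=\phi_k$, which is bounded, proves the second assertion.

If $N\le4$, Sobolev's inequality gives $\|\zeta^2\|\le C\kappa$. If $N\ge5$, then $\zeta^4\le\zeta^{2N/(N-2)}$, and it gives $\|\zeta^2\|\le C\kappa^{N/(2N-4)}$.

Let $\|f\|=1$. Split $Gf=v_1+v_2$ into its spectral parts with $\lambda_k\le\Lambda$ and $\lambda_k>\Lambda$. Then $q(v_2)\le1/\Lambda$. By (2) and Cauchy–Schwarz, $\|v_1\|_\infty^2\le Cb(\Lambda)$. Also $v_1=Gf_1$ with $\|f_1\|\le1$. Applying (3) to $v_1$, we get
$$q(PGf)\le C\big(\Lambda^{-1}+b(\Lambda)\kappa+b(\Lambda)^{1/2}\|\zeta^2\|\big).$$
Choose $\Lambda=1/\kappa$ if $N\le4$, and $\Lambda=\kappa^{-2/(N-2)}$ if $N\ge5$. Each of the three terms is then at most $C\omega(\kappa)$. Finally, for $w\in W$,
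$$(w,f)^2=q(w,PGf)^2\le C\omega(\kappa)\,q(w).$$
Take the supremum over $f$. ∎

Let $\Pi$ be the $L^2$-orthogonal projection onto $E$, and let $\ell=\frac12(\lambda_{n+m+1}-\lambda)$. For $\lambda\le t\le\lambda+\ell$ define
$$s_t(w)=\sum_{\lambda_k\ne\lambda}\frac{t\lambda_k}{\lambda_k-t}(w,\phi_k)^2-\lambda\|\Pi w\|^2,\qquad s=s_\lambda.$$
These forms do not depend on $K$. They satisfy
$$|s_t(w)|\le C\|w\|^2,\qquad |s_t(w)-s_{t'}(w)|\le C|t-t'|\,\|w\|^2.\tag{4}$$

The next lemma uses the index count behind the Weinstein–Aronszajn method [WS].

**Lemma 5.** *Put $\rho=\omega(\kappa)$. Uniformly in $K$,*
$$\delta_j=e_j\big[q(Pu)-s(Pu)\big]\,(1+O(\rho^2)).$$

*Proof.* Let $t\in(\lambda,\lambda+\ell]$ differ from all $\lambda_k(K)$. Define $M_t$ on $H^1(\Omega)$ by
$$q(M_tu,v)=a_t(u,v):=q(u,v)-t(u,v).$$
The operator $M_t$ is invertible, and $a_t$ has negative index $n+m$.

By the Fredholm alternative, for each $u$ there is a unique $h\in H_K$ with $a_t(u-h,\cdot)=0$ on $H_K$. This condition says that $M_t(u-h)\in W$. Hence
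$$H^1(\Omega)=H_K\oplus M_t^{-1}W,$$
and the sum is $a_t$-orthogonal. Negative indices add, and the index on $H_K$ is $\#\{k:\lambda_k(K)<t\}$. So the form $q(M_t^{-1}w,w)$ on $W$ has negative index
$$\#\{k\le n+m:\lambda_k(K)>t\}.\tag{5}$$

Expanding in eigenfunctions,
$$q(M_t^{-1}w,w)=\sum_k\frac{\lambda_k^2}{\lambda_k-t}(w,\phi_k)^2=q(w)+s_t(w)-\frac{\lambda^2\|\Pi w\|^2}{t-\lambda}.\tag{6}$$
For $t\in[\lambda,\lambda+\ell]$, let $B_t$ be the operator on $(W,q)$ representing $q+s_t$. By (4) and Lemma 4,
$$\|B_t-I\|\le C\rho\le\tfrac12,\qquad \|B_t-B_{t'}\|\le C\rho|t-t'|.$$

Define $J:(E,L^2)\to(W,q)$ by $Ju=Pu$. For $w\in W$ we have $q(Ju,w)=q(u,w)=\lambda(u,w)$. Thus $J^*=\lambda\Pi|_W$, and $\|J\|^2\le C\rho$ by Lemma 4.

The form (6) is represented by $B_t-JJ^*/(t-\lambda)$. Its negative index is the number of eigenvalues of $B_t^{-1/2}JJ^*B_t^{-1/2}$ exceeding $t-\lambda$. That operator has the same nonzero eigenvalues as $J^*B_t^{-1}J$. Denote the eigenvalues of the latter by $\nu_1(t)\ge\dots\ge\nu_m(t)$. Comparison with (5) shows that, for all but finitely many $t\in(\lambda,\lambda+\ell]$,
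$$\delta_j>t-\lambda\iff\nu_j(t)>t-\lambda.$$

Each $\nu_j$ is continuous on $[\lambda,\lambda+\ell]$, and $0\le\nu_j\le C\rho<\ell$. It follows that $\delta_j\le C\rho$ and
$$\delta_j=\nu_j(\lambda+\delta_j).$$
If $\delta_j=0$, this identity follows by letting $t\downarrow\lambda$.

At $t=\lambda+\delta_j$ we have $B_t^{-1}=2I-B_\lambda+O(\rho^2)$. Hence $B_t^{-1}$ lies between $(1\pm C\rho^2)(2I-B_\lambda)$. The operator $J^*(2I-B_\lambda)J$ represents $q(Pu)-s(Pu)$, so the min–max principle finishes the proof. ∎

By (4) and Lemma 4, $|s(Pu)|\le C\omega(\kappa)q(Pu)$. Lemma 5 and min–max now give Theorem 1(a). ∎

*Remark.* The same proof applies to the Dirichlet Laplacian on any bounded open set, with compact $K\subset\Omega$ and $\kappa$ the condenser capacity. The heat kernel bound and Sobolev's inequality then require no boundary regularity.

## 3. Proof of Theorem 1(b)

By Lemma 5 and min–max, it suffices to find sets with $\kappa\to0$, and one fixed sign, such that
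$$\pm s(Pu)\ge a\,\omega(\kappa)\,q(Pu)>0\qquad\text{for all }u\in E,\ \|u\|=1.\tag{7}$$

### The case $N\ge4$

Eigenfunctions are continuous in $\Omega$. Choose $x_1,\dots,x_m\in\Omega$ so that $u\mapsto(u(x_i))_i$ is injective on $E$. Let $K=\bigcup_i\overline{B_\varepsilon(x_i)}$, so that $\kappa\le C\varepsilon^{N-2}$.

Let $u\in E$ with $\|u\|=1$, and put $V=Pu$. By Lemma 4, $q(V)\le C\varepsilon^{N-2}$. After a change of sign, $V=u\ge a$ on one of the balls, which we take to be centred at $0$. Thus $\|V\|^2\ge a\varepsilon^N$.

For $N=4$ we need an additional logarithm. Fix a small $r$ such that $r\|c\|_\infty\le1$, $B_{2r}\Subset\Omega$, and $B_{2r}$ contains no other centre. The function $V$ solves $-\Delta V+cV=0$ off $K$, and $\|V\|\le C\varepsilon$. Local boundedness gives $|V|\le C\varepsilon$ on $\partial B_r$.

The function $z=|x|^{-2}-|x|^{-1}$ satisfies $\Delta z=|x|^{-3}\ge cz$ in $B_r\setminus\{0\}$. By the maximum principle, $V\ge a\varepsilon^2z-C\varepsilon$ for $\varepsilon<|x|<r$. Hence $V\ge\frac a2\varepsilon^2|x|^{-2}$ for $\varepsilon<|x|<\varepsilon^{2/3}$, and so $\|V\|^2\ge a\varepsilon^4\log(1/\varepsilon)$.

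For all $N\ge4$ we have shown
$$\|V\|^2\ge a\,\omega(\varepsilon^{N-2})\,q(V)>0.$$
Lemma 4 also gives $\lambda_k^2(V,\phi_k)^2=q(V,P\phi_k)^2\le C_k\kappa\, q(V)$. The coefficients of $s$ with $k>n+m$ are at least $\lambda$. Therefore
$$s(V)\ge\lambda\|V\|^2-C\sum_{k\le n+m}(V,\phi_k)^2\ge\big(a\,\omega(\varepsilon^{N-2})-C\varepsilon^{N-2}\big)q(V).$$
Since $t=o(\omega(t))$ for $N\ge4$, this proves (7) with the plus sign.

### The case $N=2,3$

We imitate a constant potential by many small balls, as in the classical "crushed ice" problem.

The set $\mathcal G=\{Gf:\|f\|\le1\}$ is bounded in $L^\infty(\Omega)$ by (2). It is also bounded in $H^2_{\rm loc}(\Omega)$. Hence it is bounded in $W^{1,6}_{\rm loc}(\Omega)$ and locally equicontinuous. The unit sphere of $E$ lies in $\lambda\mathcal G$.

Given $\beta>0$, Riemann sums on a large compact subset of $\Omega$ provide finitely many distinct points $x_i\in\Omega$ and weights $p_i>0$ such that
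$$\Big|\sum_ip_iu(x_i)v(x_i)-(u,v)\Big|\le\beta\qquad(u\in E,\ \|u\|=1,\ v\in\mathcal G).\tag{8}$$

Keep these fixed, let $\tau\to0$, and put $R=\sqrt\tau$. Let $\zeta_i$ equal $1$ on $B_{r_i}(x_i)$, vanish outside $B_R(x_i)$, and be harmonic in between. Choose $r_i<R$ so that $\int|\nabla\zeta_i|^2=\tau p_i$. Put $K=\bigcup_i\overline{B_{r_i}(x_i)}$. Then
$$\|\zeta_i\|_{L^6}=O(\sqrt\tau),\qquad\|\zeta_i\|=o(\sqrt\tau),\qquad\kappa\le C\tau.$$

We claim that, uniformly for $v\in\mathcal G$,
$$q\Big(Pv-\sum_iv(x_i)\zeta_i\Big)=o(\tau).\tag{9}$$
First, $Pv=P(v\sum_i\zeta_i)$, and
$$q\big((v-v(x_i))\zeta_i\big)\le C\big(\operatorname{osc}_{B_R(x_i)}v\big)^2q(\zeta_i)+C\|\nabla v\|^2_{L^3(B_R(x_i))}\|\zeta_i\|_{L^6}^2=o(\tau).$$
Second, let $h\in H_K$, and let $\bar h$ be its mean on $\partial B_R(x_i)$. Integration by parts gives $\int\nabla\zeta_i\cdot\nabla h=-\tau p_i\bar h$. The scaled trace inequality gives
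$$|\bar h|\le C\big(R^{-N/6}\|h\|_{L^6}+R^{1-N/2}\|\nabla h\|\big)\le CR^{-1/2}q(h)^{1/2}.$$
Thus $|q(\zeta_i,h)|\le o(\sqrt\tau)\,q(h)^{1/2}$ on $H_K$, which means that $q(\zeta_i-P\zeta_i)=o(\tau)$. This proves (9).

By (9), uniformly for $\|f\|\le1$ and unit $u\in E$,
$$(Pu,f)=q(Pu,PGf)=\tau\sum_ip_iu(x_i)(Gf)(x_i)+o(\tau).$$
Since $(u,Gf)=(u,f)/\lambda$, (8) yields $\|Pu-\tau u/\lambda\|\le2\beta\tau$ for small $\tau$.

The form $s$ is bounded on $L^2$, and $s(u/\lambda)=-1/\lambda$. If $\beta$ was chosen small enough, then
$$s(Pu)\le-\frac{\tau^2}{2\lambda},\qquad q(Pu)=\lambda(Pu,u)\in[\tau/2,2\tau].$$
As $\kappa\le C\tau$, this proves (7) with the minus sign. ∎

## 4. Proof of Theorem 2

Let $Y_k$, $k\ge0$, be orthonormal Neumann eigenfunctions of $\Sigma\cap\mathbb S^{N-1}$. Write their eigenvalues as $\alpha_k(\alpha_k+N-2)$, with $0=\alpha_0<\alpha_1\le\cdots$. Fix $u\in H^1(\Omega)$ and put
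$$K=F(\varepsilon L),\quad V=V_Lu_\varepsilon,\quad I_0=\mathrm{cap}(L,u_\varepsilon),\quad R=r_0/\varepsilon,\quad\omega_\varepsilon=\omega(\varepsilon^{N-2}).$$
All constants are independent of $u$, $L$ and $\varepsilon$.

**Decay of $V$.** For $|y|>1$, $V$ is harmonic with Neumann condition, and $V/|y|\in L^2$. Separation of variables gives $V=\sum_kv_k|y|^{2-N-\alpha_k}Y_k$ there. Integrating term by term,
$$\int_{\Sigma\setminus B_r}\Big(|\nabla V|^2+\frac{V^2}{|y|^2}\Big)\le Cr^{2-N}I_0\qquad(r\ge1).\tag{10}$$
Sum over dyadic shells, and use Hardy's inequality for the contribution of $\Sigma_1$. This gives
$$\int_{\Sigma_{2R}}\theta(\varepsilon|y|)|\nabla V|^2\le C\eta(\varepsilon)I_0,\qquad \varepsilon^2\int_{\Sigma_{2R}}V^2\le C\omega_\varepsilon I_0.\tag{11}$$

**Change of variables.** Under $x=F(\varepsilon y)$, the part of $\varepsilon^{2-N}q$ coming from the chart becomes
$$\mathcal E(v)=\int_{\Sigma_{2R}}\big(A_\varepsilon\nabla v\cdot\nabla v+\varepsilon^2c_\varepsilon v^2\big).$$
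Here $A_\varepsilon(y)=A(\varepsilon y)$ with $A=|\det DF|\,DF^{-1}DF^{-T}$. The coefficients satisfy $C^{-1}\le c_\varepsilon\le C$ and $|A^{\pm1}(y)-I|\le C\theta(|y|)$. Put
$$I_\pm=\int_{\Sigma_{2R}}A_\varepsilon^{\pm1}\nabla V\cdot\nabla V,\qquad\chi_R=\chi(\cdot/R),\qquad U=(Pu)_\varepsilon.$$

**Upper bound.** Transport $\chi_RV$ to $\Omega$ and extend it by zero. Since $V-\chi u_\varepsilon\in\mathcal D_L$, the result differs from $u$ by an element of $H_K$. By (10) and (11),
$$\varepsilon^{2-N}\mathrm{Cap}(K,u)\le\mathcal E(\chi_RV)\le I_++C\omega_\varepsilon I_0.\tag{12}$$

**Lower bound.** Likewise $\chi_RU-V\in\mathcal D_L$. Using $V\perp\mathcal D_L$, $|\nabla\chi_R|\le C\varepsilon$ and (10),
$$I_0=\int_\Sigma\nabla V\cdot\nabla(\chi_RU)\le I_-^{1/2}\Big(\int_{\Sigma_{2R}} A_\varepsilon\nabla U\cdot\nabla U\Big)^{1/2}+C(\varepsilon^{N-2}I_0)^{1/2}\Big(\varepsilon^2\int_{\Sigma_{2R}} c_\varepsilon U^2\Big)^{1/2}.$$
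Cauchy–Schwarz in $\mathbb R^2$ gives
$$I_0^2\le(I_-+C\omega_\varepsilon I_0)\,\mathcal E(U),\qquad\text{where }\ \mathcal E(U)\le\varepsilon^{2-N}\mathrm{Cap}(K,u).\tag{13}$$

**Proof of (a).** By (10) and (11), $I_\pm=I_0(1+O(\eta))$. So (12) and (13) give
$$\mathrm{Cap}(K,u)=\varepsilon^{N-2}I_0\,(1+O(\eta)),$$
including when $I_0=0$. Taking $u=1$ shows that $\kappa\le C\varepsilon^{N-2}$. Theorem 1(a) and min–max now prove (a).

For several disjoint charts, use the sum of the transported functions for the upper bound. For the lower bound, apply the first inequality of (13) in each chart and add the local energies.

**Proof of (b).** In this chart,
$$A^{\pm1}(y)\xi\cdot\xi=|\xi|^2\mp2\xi_3\,\xi'\cdot D^2g(0)y'+O(|y|^{1+\alpha}|\xi|^2).$$
By (10), the remainder contributes $O(\varepsilon I_0)$ to $I_\pm$. Also $\int_{\Sigma_{2R}}|\nabla V|^2=I_0+O(\varepsilon I_0)$.

It remains to evaluate the middle term. For $|y|>1$ write $V=\frac{Q}{2\pi|y|}+V'$, where $V'$ contains the modes $k\ge1$. Then
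$$Q=\int_\Sigma\nabla V\cdot\nabla\chi=\mathrm{cap}(L;u_\varepsilon,1),\qquad Q^2\le CI_0.$$
Since $\alpha_1=1$, we have $\int_{\Sigma\setminus B_r}|\nabla V'|^2\le r^{-3}I_0$. So the region $\Sigma_1$ and the terms containing $V'$ contribute at most
$$C\varepsilon I_0\sum_{k\ge0}2^k\,2^{-k/2}\,2^{-3k/2}=O(\varepsilon I_0).$$
Using $\int_{\mathbb S^2_+}y_3y_iy_l\,dS=\frac\pi4\delta_{il}$ for $i,l\le2$, the remaining contribution is
$$\mp2\varepsilon\frac{Q^2}{4\pi^2}\int_{\Sigma_{2R}\setminus B_1}\frac{y_3\;y'\cdot D^2g(0)y'}{|y|^6}\,dy=\mp\frac{\mathsf HQ^2}{4\pi}\,\varepsilon\log(2R).$$
Thus $I_\pm=I_0\mp\frac{\mathsf HQ^2}{4\pi}\varepsilon\log\frac1\varepsilon+O(\varepsilon I_0)$. Since $\varepsilon^2\log^2\varepsilon=O(\varepsilon)$, (12) and (13) give
$$\varepsilon^{-1}\mathrm{Cap}(K,u)=\Big(I_0-\frac{\mathsf HQ^2}{4\pi}\varepsilon\log\frac1\varepsilon\Big)(1+O(\varepsilon)).$$
Theorem 1(a), with $\omega(\kappa)=O(\varepsilon)$, and min–max complete the proof. ∎

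## 5. Proof of Theorem 3

### 5.1 Vanishing orders

Write $|\cdot|_X$ for the norm of $X=H^1(\Sigma_2)$. The proof of the next lemma is a discrete form of Levinson's asymptotic integration argument.

**Lemma 6.** *Assume the Dini condition, and let $u\in E$. Either $|u_\varepsilon|_X=O(\varepsilon^M)$ for every $M$, or there is $\gamma\in\{\alpha_k\}$ such that $\varepsilon^{-\gamma}u_\varepsilon$ converges in $X$ to a nonzero element of $\mathrm{span}\{|y|^\gamma Y_k:\alpha_k=\gamma\}$.*

*Proof.* The functions $|y|^{\alpha_k}Y_k$ are orthogonal in $X$. Let $\mathcal H$ be their closed span. The dilation $Df=f(\cdot/2)$ is bounded on $X$. On $\mathcal H$ it is diagonal, with eigenvalues $2^{-\alpha_k}$.

For $\varphi\in X$ vanishing on $|y|=2$, the eigenvalue equation reads
$$\int_{\Sigma_2}A_\varepsilon\nabla u_\varepsilon\cdot\nabla\varphi=\varepsilon^2\int_{\Sigma_2}b_\varepsilon u_\varepsilon\varphi,$$
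with $b_\varepsilon$ uniformly bounded. Let $h$ minimize the Dirichlet integral on $\Sigma_2$ among functions equal to $u_\varepsilon$ on $|y|=2$. By separation of variables, $h\in\mathcal H$. Testing with $u_\varepsilon-h$ and using Hardy's inequality gives
$$|u_\varepsilon-h|_X\le C\theta(2\varepsilon)|u_\varepsilon|_X.$$

Let $z_k$ be the orthogonal projection of $u_{2^{-k}}$ onto $\mathcal H$. For large $k$ it follows that
$$|u_{2^{-k}}-z_k|_X\le\vartheta_k|z_k|_X,\qquad z_{k+1}=Dz_k+\xi_k,\qquad|\xi_k|_X\le\vartheta_k|z_k|_X,\tag{14}$$
where $\vartheta_k=C\theta(2^{1-k})$ is summable. Since $D$ has norm $1$ on $\mathcal H$, the sequence $z_k$ is bounded. Let $d>d'$ be consecutive distinct eigenvalues of $D|_{\mathcal H}$.

*Step 1: if $z_k=O(d^k)$, then $d^{-k}z_k$ converges to an element of $\ker(D-d)$.*

The bounded sequence $\hat z_k=d^{-k}z_k$ satisfies $\hat z_{k+1}=(D/d)\hat z_k+\hat\xi_k$, with $\hat\xi_k$ absolutely summable. Its component in $\ker(D-d)$ therefore converges. Its component in the spectral subspace $\{D<d\}$ tends to zero, because $D/d$ is a strict contraction there. Its component in $\{D>d\}$ is bounded, so it equals $-\sum_{i\ge k}(D/d)^{k-1-i}\hat\xi_i^+$, where $\hat\xi_i^+$ is the corresponding component of $\hat\xi_i$. This also tends to zero.

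*Step 2: if $z_k=o(d^k)$, then $z_k=O(d'^{\,k})$.*

Solve (14) forward on $\{D\le d'\}$ and backward from infinity on $\{D\ge d\}$. For $k\ge k_1$,
$$|z_k|_X\le d'^{\,k-k_1}|z_{k_1}|_X+\sum_{k_1\le i<k}d'^{\,k-1-i}\vartheta_i|z_i|_X+\sum_{i\ge k}d^{k-1-i}\vartheta_i|z_i|_X.$$
For $\beta>0$ put $w_k=d'^{\,k}+\beta d^k$ and $M_\beta=\sup_{k\ge k_1}|z_k|_X/w_k<\infty$. We have $d'^{\,k-i}w_i\le w_k$ for $i<k$, and $d^{k-i}w_i\le w_k$ for $i\ge k$. Hence
$$M_\beta\le d'^{\,-k_1}|z_{k_1}|_X+\frac{M_\beta}{d'}\sum_{i\ge k_1}\vartheta_i.$$
Choose $k_1$ so that the last sum is at most $d'/2$. Then $M_\beta$ is bounded independently of $\beta$. Letting $\beta\to0$ proves Step 2.

Start from $d=1$ and alternate the two steps. Either some limit in Step 1 is nonzero, or $z_k$ decays faster than every geometric sequence. By (14), the lemma follows along $\varepsilon=2^{-k}$. It follows for all $\varepsilon$ because dilations by factors in $[\frac12,1]$ are uniformly bounded on $X$. ∎

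### 5.2 Proof of (a)

The subspaces $\{u\in E:|u_\varepsilon|_X=O(\varepsilon^\gamma)\}$ decrease as $\gamma$ increases. Their intersection is $E_\infty$. Taking successive orthogonal complements and applying Lemma 6 gives the decomposition. The map $\#$ is injective on $E_1\oplus\dots\oplus E_p$, because the degrees $\gamma_i$ are distinct. The assertion about the last $\dim E_\infty$ shifts follows from (1), min–max and Theorem 2(a).

Fix $i$ and put $Q_\varepsilon(u)=\varepsilon^{-2\gamma_i}\mathrm{cap}(L_\varepsilon,u_\varepsilon)$. Write elements of $E$ as $v+z$, with $v\in E_{<i}$ and $z\perp E_{<i}$. Let $z_i$ be the $E_i$-component of $z$. Let $T_\varepsilon$ act on $E_l$, $l<i$, as multiplication by $\varepsilon^{\gamma_i-\gamma_l}$, so that $T_\varepsilon\to0$. By (1) and the convergence hypothesis,
$$Q_\varepsilon(T_\varepsilon v+z)\to\mathrm{cap}(L,v^\#+z_i^\#)$$
as quadratic forms in $(v,z)$.

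The $v$-block of the limit is positive definite. Completing the square gives uniformly bounded linear maps $R_\varepsilon:E_{<i}^\perp\to E_{<i}$ and forms $\tilde S_\varepsilon$ such that
$$Q_\varepsilon(v+z+T_\varepsilon R_\varepsilon z)=Q_\varepsilon(v)+\tilde S_\varepsilon(z),\qquad \tilde S_\varepsilon(z)\to S_i(z_i).$$
The substitution on the left is $I+o(1)$. By min–max it changes each eigenvalue by a factor $1+o(1)$.

Since $Q_\varepsilon(v)\ge a\|T_\varepsilon^{-1}v\|^2$, the $\dim E_{<i}$ eigenvalues of the first block tend to infinity. Those of the second block converge to the eigenvalues of $S_i$, followed by zeros. Theorem 2(a) gives the stated formula.

For positivity, suppose that $\psi=u^\#$ has $\mathrm{cap}(L,\psi)=0$, that is, $\chi\psi\in\mathcal D_L$. We show that $\psi=0$.

If $|L|>0$, then $\psi$ vanishes on a set of positive measure, so $\psi=0$ by analyticity.

In the half-space case we argue as in [FNO]. The function $\psi$ is a harmonic polynomial, even in $y_N$, and it vanishes quasi-everywhere on $L$. If $\psi\ne0$, its restriction to $\{y_N=0\}$ is a nonzero polynomial. The zero set of that restriction has locally finite $(N-2)$-dimensional measure, hence zero capacity [EG, §4.7]. This contradicts the positive capacity of $L$.

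So $\mathrm{cap}(L,u^\#)$ is positive definite on $E_1\oplus\dots\oplus E_p$, and therefore every $S_i$ is positive definite. ∎

### 5.3 Proof of (b)

By elliptic regularity [Mo, Chapter 6], $u\circ F$ is smooth up to the boundary near $0$ for $u\in E$. It is analytic there if the data are analytic. Define $J_\varepsilon:E\to\mathcal D$ by $J_\varepsilon u=V_Lu_\varepsilon$. Taylor's formula and (1) give, for every $M$,
$$J_\varepsilon=J_{\varepsilon,M}+O(\varepsilon^{M+1}),$$
where $J_{\varepsilon,M}$ is a polynomial in $\varepsilon$.

By Rellich's theorem [Ka, Theorem II.6.1], the eigenvalues of the symmetric matrix $J_{\varepsilon,M}^*J_{\varepsilon,M}$ can be labelled analytically near $\varepsilon=0$. They are nonnegative for both signs of $\varepsilon$. So each is either identically zero or equal to $a\varepsilon^{2k}(1+O(\varepsilon))$ with $a>0$. Their ordering is constant for small $\varepsilon>0$.

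Let $\sigma_j(\varepsilon)$ be the $j$-th singular value of $J_\varepsilon$, so that $\sigma_j^2=e_j[\mathrm{cap}(L,u_\varepsilon)]$. Singular values are 1-Lipschitz in the operator norm. If $\sigma_j$ is not $O(\varepsilon^{M+1})$ for some $M$, then the corresponding exponent satisfies $k\le M$, and $\sigma_j=\sqrt a\,\varepsilon^k(1+O(\varepsilon))$.

In the analytic case the Taylor series of $J_\varepsilon$ converges, and Rellich's theorem applies directly to $J_\varepsilon^*J_\varepsilon$. Theorem 2(a) finishes the proof. ∎

### 5.4 An example

The exponents $k_j$ need not be vanishing orders of eigenfunctions. Take
$$\Omega=(-\tfrac\pi2,\tfrac\pi2)\times(-\pi,\pi)\times(-1,1),\qquad c=1,\qquad\lambda=2.$$
Then $E=\mathrm{span}\{\sin x_1,\cos x_2\}$. Let $F$ be the identity. Let $L$ be the closed disc of radius $\frac12$ centred at $(\frac12,0,0)$ in the plane $y_1=\frac12$.

For smooth $f$, we have $V_Lf=0$ exactly when $f|_L=0$. So $J_\varepsilon$ maps the two basis functions to
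$$\sin(\varepsilon/2)\,V_L1\qquad\text{and}\qquad V_L1-\tfrac12\varepsilon^2V_L(y_2^2)+O(\varepsilon^4).$$
Their Gram matrix has trace $\asymp1$ and determinant $\asymp\varepsilon^6$. By Theorem 2(a),
$$\delta_1(\varepsilon L)\asymp\varepsilon,\qquad\delta_2(\varepsilon L)\asymp\varepsilon^7.$$
However, each fixed $0\ne u\in E$ has $\mathrm{Cap}(\varepsilon L,u)\asymp\varepsilon$ or $\asymp\varepsilon^3$. So the second branch is not described by the capacity of any fixed eigenfunction.
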